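\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\lc}{lc}

\begin{document}
\title[Independence of Local Conjugacies]{An Elementary Proof of the
Algebraic Independence of Local Conjugacies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial $f$ of degree $d\geq 2$ in characteristic $0$ has a local
conjugacy at infinity, a Laurent series $\psi_f$ with
$\psi_f(t^d)=f(\psi_f(t))$. Nguyen determined when such series are
algebraically dependent, by means of the Medvedev--Scanlon classification of
invariant varieties and the theory of commuting polynomials. We give a short
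self-contained proof that uses neither. The same proof handles any number of
polynomials of arbitrary degrees.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Fix an algebraically closed field $K$ of characteristic $0$. For $f\in K[t]$ of
degree $d\geq 2$, the equation
\[
\psi_f(t^d)=f(\psi_f(t))
\]
has a solution $\psi_f=a_{-1}t+a_0+a_1t^{-1}+\cdots$ with $a_{-1}\neq0$, found
by solving for one coefficient after another. This \emph{local conjugacy} is
the inverse of a B\"ottcher coordinate \cite[\S9]{MilnorBook}. We fix one for
each $f$. It is also a local conjugacy for every iterate $f^k$.

Write $C_d$ for the Chebyshev polynomial, so that
$C_d(t+t^{-1})=t^d+t^{-d}$. The polynomials $t^d$, $C_d$ and $-C_d$ have the
rational local conjugacies $t$, $t+1/t$ and $t/\mu+\mu/t$, where
$\mu^{d-1}=-1$. A polynomial of degree $d\geq2$ that is linearly conjugate to
none of these three is called \emph{disintegrated}. Its local conjugacy is
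transcendental over $K(t)$, by a theorem of Becker and Bergweiler \cite{BB93}.
Nguyen \cite{Nguyen} described the algebraic dependence of several local
conjugacies in the following terms.

\begin{definition}
Two polynomials $f,g$ of degree at least $2$ are \emph{semi-conjugate to a
common polynomial} if $f\circ\pi=\pi\circ h$ and $g\circ\rho=\rho\circ h$ for
some non-constant $h,\pi,\rho\in K[t]$.
\end{definition}

Let $M_d$ consist of the monomials $\zeta t^m$ in which $m\geq1$ and $\zeta$ is
a root of unity of order prime to $d$.

\begin{theorem}[Nguyen]\label{thm:two}
For disintegrated $f,g\in K[t]$ of degrees $d$ and $e$, the following are
equivalent.
\begin{itemize}
\item[(a)] For some $u\in M_d$ and $v\in M_e$, the series $\psi_f(u)$ and
$\psi_g(v)$ are algebraically dependent over $K(t)$.
\item[(b)] For some $k,l\geq1$, the iterates $f^k$ and $g^l$ are
semi-conjugate to a common polynomial.
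\end{itemize}
\end{theorem}

\begin{theorem}[Nguyen]\label{thm:common}
Let $f_1,\ldots,f_n\in K[t]$ be disintegrated, and suppose that their degrees
$d_1,\ldots,d_n$ have a common power. The following are equivalent.
\begin{itemize}
\item[(a)] For some $u_i\in M_{d_i}$, the series
$\psi_{f_1}(u_1),\ldots,\psi_{f_n}(u_n)$ are algebraically dependent over
$K(t)$.
\item[(b)] For some $i\neq j$ and $k,l\geq1$, the iterates $f_i^k$ and $f_j^l$
are semi-conjugate to a common polynomial.
\end{itemize}
\end{theorem}

(On the word ``disintegrated'' here, see Remark \ref{rem:hyp}.) Our purpose is
to prove these theorems from scratch. The argument also gives their common
generalization, which is stated as an expectation in \cite[\S6.1]{Nguyen}.

\begin{theorem}\label{thm:all}
Theorem \ref{thm:common} holds for arbitrary degrees $d_1,\ldots,d_n\geq2$.
\end{theorem}

Nguyen observed that a relation among local conjugacies defines a hypersurface
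invariant under a product of polynomials, and we start from the same
observation. His proof then invokes three substantial results. Two are due to
Medvedev and Scanlon: the reduction of invariant varieties to plane curves
\cite[Theorem 2.30]{MS}, which comes from the model theory of difference
fields, and the classification of $(f,f)$-invariant curves
\cite[Theorem 6.24]{MS}, which comes from Ritt's theory of decompositions. The
third is the description of commuting polynomials \cite{Julia,Ritt}.

Later, Xie \cite[Proposition 9.2]{Xie} proved the reduction to curves without
model theory. Pakovich \cite[Theorem 1.3]{Pak21} reproved and sharpened Theorem
\ref{thm:two} for relations over $\mathbb C$, using his own theory of
semi-conjugacies and invariant curves \cite{Pak17}. Medvedev, Nguyen and
Scanlon \cite{MNS} refined the classification in \cite{MS} to prove
independence theorems for a much wider class of Mahler functions with two
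multiplicatively independent exponents. Theirs is the earlier work closest to
Theorem \ref{thm:all}.

Here two computations take the place of all three results. The reduction to
pairs comes from differentiating the equation of the invariant hypersurface
once (Proposition \ref{prop:pairs}). The comparison of degrees comes from the
first terms of a Wronskian (Proposition \ref{prop:degrees}). The deepest tool
used is the Riemann--Hurwitz formula, and even the transcendence of $\psi_f$ is
proved along the way. The standard ingredients are credited where they appear.

Section \ref{sec:construct} proves the implications (b)$\Rightarrow$(a).
Section \ref{sec:common} completes the proof of Theorem \ref{thm:common}, and
Section \ref{sec:all} that of Theorems \ref{thm:two} and \ref{thm:all}. We end
with an example and a question.

\section{Dependence Relations from Semi-conjugacies}\label{sec:construct}

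We work in $\cL=K((1/t))$. The degree of a non-zero series is the largest
exponent occurring in it, and $O(t^k)$ stands for a series with no exponent
above $k$. For $a\geq1$ put $\sigma_ay=y(t^a)$, and put $\theta=t\,d/dt$. The
$\sigma_a$ are commuting injective $K$-endomorphisms of the field $\cL$, and
$\theta\sigma_a=a\sigma_a\theta$. By injectivity, a family of series and its
image under $\sigma_a$ satisfy the same algebraic relations over $K$.

If $f$ has degree $d\geq2$, an \emph{$f$-series} is a series $y\in\cL$ of
positive degree with $\sigma_dy=f(y)$. In that case $y$ is an $f^k$-series for
all $k\geq1$, and every $\sigma_ay$ is an $f$-series.

\begin{lemma}\label{lem:monomial}
Let $u\in\cL^*$. If $u(t^a)^k/u(t^b)^l$ is constant for some distinct positive
integers $a,b$ and non-zero integers $k,l$, then $u$ is a monomial.
\end{lemma}

\begin{proof}
Otherwise, let $j>0$ be the gap between the two largest exponents of $u$. The
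corresponding gap is $aj$ for $u(t^a)^k$ and $bj$ for $u(t^b)^l$, and these
differ.
\end{proof}

The next two statements correspond to \cite[\S2]{Nguyen}.

\begin{lemma}\label{lem:series}
The $f$-series are exactly the series $\psi_f(\zeta t^m)$ with $m\geq1$ and
$\zeta^{d-1}=1$.
\end{lemma}

\begin{proof}
Since $\psi_f$ is invertible under composition, a series of positive degree is
$\psi_f(u)$ for a unique $u$ of positive degree. It is an $f$-series if and
only if $u(t^d)=u^d$. Now apply Lemma \ref{lem:monomial}.
\end{proof}

In particular, if $f$ is not disintegrated, then every $f$-series lies in
$K(t)$. Applied to the iterates of $f$, the lemma shows that the series
$\psi_f(u)$ with $u\in M_d$ are exactly those that are $f^k$-series for some
$k\geq1$.

\begin{proposition}\label{prop:if}
Let $f,g$ have degrees $d,e\geq2$. If $f^k$ and $g^l$ are semi-conjugate to a
common polynomial, then $\psi_f(u)$ and $\psi_g(v)$ are algebraically dependent
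over $K$ for some $u\in M_d$ and $v\in M_e$.
\end{proposition}

\begin{proof}
Let $f^k\circ\pi=\pi\circ h$ and $g^l\circ\rho=\rho\circ h$. Then $\pi(\psi_h)$
is an $f^k$-series, $\rho(\psi_h)$ is a $g^l$-series, and both lie in
$K(\psi_h)$.
\end{proof}

This proves (b)$\Rightarrow$(a) in all three theorems.

\section{Proof of Theorem \ref{thm:common}}\label{sec:common}

In this section $\sigma=\sigma_d$. We begin with a form of the classical
description of power maps and Chebyshev maps by their ramification (compare
\cite{MilnorLattes}).

\begin{lemma}\label{lem:classical}
Let $f\in K[x]$ have degree $d\geq2$. If $R\circ f=c\,(f')^mR$ for some
$R\in K(x)^*$, $c\in K^*$ and $m\geq1$, then $f$ is not disintegrated.
\end{lemma}

\begin{proof}
Comparing degrees shows that $R$ has a pole of order $m$ at infinity. So the
set $S\subset K$ of finite zeros and poles of $R$ is non-empty. By the
equation, each non-critical point of $f^{-1}(S)$ lies in $S$. At a critical
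point $p$, the local degree $\nu_p$ is at most $2(\nu_p-1)$. Hence
\begin{equation}\label{eq:count}
d|S|=\sum_{p\in f^{-1}(S)}\nu_p\leq |S|+2\sum_{p\in K}(\nu_p-1)=|S|+2(d-1),
\end{equation}
and $|S|\leq2$. After a linear conjugation, $S=\{0\}$ or $S=\{2,-2\}$.

If $S=\{0\}$, then $R$ is a constant times $x^m$. So $xf'/f$ is constant, and
$f$ is a monomial, hence conjugate to $x^d$.

If $S=\{2,-2\}$, equality holds in \eqref{eq:count}. Thus $f(x)^2-4$ has simple
zeros at $\pm2$, and its other zeros are double and account for all zeros of
$f'$. This gives $(x^2-4)f'(x)^2=d^2(f(x)^2-4)$, and on differentiating,
\[
(x^2-4)f''+xf'=d^2f.
\]
All non-zero polynomial solutions of this linear equation have degree $d$, so
they are proportional. One of them is $C_d$, since the operator on the left
becomes $\theta^2$ when $x=t+1/t$. As $f(2)=\pm2$, we get $f=\pm C_d$.
\end{proof}

The lemma extends to algebraic functions of several variables. The first step
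is a comparison of minimal polynomials of the kind usual in Mahler's method
\cite{Nishioka}.

\begin{lemma}\label{lem:key}
Let $f_1,\ldots,f_n$ have the same degree $d\geq2$, let $y_i$ be an
$f_i$-series, and assume that $y_1,\ldots,y_n$ are algebraically independent
over $K$. Suppose that $r\in\cL^*$ is algebraic over $E=K(y_1,\ldots,y_n)$ and
that
\[
\sigma r=f_1'(y_1)\,w\,r\qquad\text{with }w\in K(y_2,\ldots,y_n)^*.
\]
Then $f_1$ is not disintegrated.
\end{lemma}

\begin{proof}
Put $\lambda=f_1'(y_1)w\in E^*$, and let $X^m+\cdots+N$ be the minimal
polynomial of $r$ over $E$, so $N\neq0$. The minimal polynomial of $\lambda r$
is then $X^m+\cdots+\lambda^mN$. Since $\sigma E\subseteq E$, applying $\sigma$
to the coefficients of the first polynomial also gives a monic polynomial of
degree $m$ over $E$ that vanishes at $\sigma r=\lambda r$. Therefore
\begin{equation}\label{eq:norm}
\sigma N=f_1'(y_1)^mw^mN.
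\end{equation}

Order the monomials in $y_2,\ldots,y_n$ lexicographically. Taking leading
coefficients in $K(y_1)[y_2,\ldots,y_n]$ is multiplicative, so it extends to a
homomorphism $\lc\colon E^*\to K(y_1)^*$. If a polynomial has leading term
$U(y_1)\prod_{i\geq2}y_i^{k_i}$, then its image under $\sigma$ has leading term
$U(f_1(y_1))\prod_{i\geq2}y_i^{dk_i}$, up to a factor in $K^*$. Also
$\lc(w)\in K^*$. Writing $\lc(N)=R(y_1)$ and applying $\lc$ to
\eqref{eq:norm}, we obtain $R\circ f_1=c\,(f_1')^mR$ with $c\in K^*$. Lemma
\ref{lem:classical} applies.
\end{proof}

\begin{cor}[Becker--Bergweiler]\label{cor:trans}
If $f$ is disintegrated, then every $f$-series $y$ is transcendental over
$K(t)$.
\end{cor}

\begin{proof}
Otherwise, differentiating the minimal equation of $y$ shows that
$r=\theta y\neq0$ lies in $K(t,y)$, which is algebraic over $K(y)$. Applying
$\theta$ to $\sigma y=f(y)$ gives $\sigma r=f'(y)r/d$. This contradicts Lemma
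\ref{lem:key} with $n=1$.
\end{proof}

It follows that the iterates $f^k$ of a disintegrated $f$ are disintegrated,
because $\psi_f$ is an $f^k$-series outside $K(t)$. We may therefore pass to
iterates freely.

\begin{proposition}\label{prop:pairs}
Let $f_1,\ldots,f_n$ be disintegrated of the same degree $d$, and let $y_i$ be
an $f_i$-series. If $y_1,\ldots,y_n$ are algebraically dependent over $K(t)$,
then two of them are algebraically dependent over $K$.
\end{proposition}

\begin{proof}
Note that $t$ is an $f_0$-series for $f_0=t^d$. Choose a minimal subfamily of
$t,y_1,\ldots,y_n$ that is algebraically dependent over $K$. It has $k\geq2$
members. If $k=2$, then $t$ is not one of them by Corollary \ref{cor:trans},
and we are done.

Suppose $k\geq3$. Rename the subfamily $y=(y_1,\ldots,y_k)$, and its
polynomials $f_1,\ldots,f_k$, so that $f_1$ is disintegrated. By minimality,
the ideal of relations of $y$ is generated by one irreducible
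$P\in K[X_1,\ldots,X_k]$, which involves every variable. So $P$ does not divide
$P_i=\partial P/\partial X_i$, and $P_i(y)\neq0$. Applying $\sigma$ to $P(y)=0$
shows that
\[
P(f_1(X_1),\ldots,f_k(X_k))=PQ
\]
for some polynomial $Q$. Differentiate with respect to $X_i$ and evaluate at
$y$:
\[
f_i'(y_i)\,\sigma(P_i(y))=Q(y)P_i(y).
\]
Thus $r=P_2(y)/P_1(y)$ satisfies
\[
\sigma r=\frac{f_1'(y_1)}{f_2'(y_2)}\,r.
\]
The series $y_1,\ldots,y_{k-1}$ are algebraically independent over $K$, they
include $y_2$ because $k\geq3$, and $r$ is algebraic over the field they
generate. This contradicts Lemma \ref{lem:key}.
\end{proof}

A dependent pair is treated by the standard genus argument for invariant
curves. Compare \cite[Proposition 2.34]{MS} and \cite{Pak17}.

\begin{proposition}\label{prop:curve}
Let $f_1,f_2$ be disintegrated of the same degree $d$, and let $y_i$ be an
$f_i$-series. If $y_1,y_2$ are algebraically dependent over $K$, then there are
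$z\in\cL$ and non-constant polynomials $h,\pi_1,\pi_2$ with
\[
y_i=\pi_i(z),\qquad f_i\circ\pi_i=\pi_i\circ h\qquad(i=1,2).
\]
\end{proposition}

\begin{proof}
Let $\Gamma$ be the smooth projective curve with function field $K(y_1,y_2)$,
and let $\gamma$ be its genus. On this field, $\sigma$ is the pullback by a
morphism $h\colon\Gamma\to\Gamma$. We have $y_i\circ h=f_i\circ y_i$, so
$\deg h=d$. The non-empty finite set $S$ of points where $y_1$ or $y_2$ has a
pole satisfies $h^{-1}(S)=S$. By Riemann--Hurwitz,
\[
2\gamma-2\geq d(2\gamma-2)+(d-1)|S|,
\]
that is, $|S|\leq2-2\gamma$. Hence $\gamma=0$, and $K(y_1,y_2)=K(z)$ for a
coordinate $z$ in which $S=\{\infty\}$ or $S=\{0,\infty\}$. In the second case
$\sigma z=cz^{\pm d}$ with $c\in K^*$. Then $z\in K(t)$ by Lemma
\ref{lem:monomial}, so $y_1\in K(t)$, contrary to Corollary \ref{cor:trans}.
Thus $S=\{\infty\}$, and $y_1$, $y_2$ and $h$ are polynomials in $z$.
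\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:common}]
Assume (a). After replacing the $f_i$ by suitable iterates, they have the same
degree and each $\psi_{f_i}(u_i)$ is an $f_i$-series. Propositions
\ref{prop:pairs} and \ref{prop:curve} give (b).
\end{proof}

\begin{remark}\label{rem:hyp}
The first arXiv version of \cite{Nguyen} leaves the word ``disintegrated'' out
of the statement of Theorem \ref{thm:common}, but it has to be understood. If
some $f_i$ is not disintegrated, then (a) holds trivially. On the other hand,
(b) fails for the pair $t^2$, $t^2+1$, by Proposition \ref{prop:if} and
Corollary \ref{cor:trans}.
\end{remark}

\section{Proof of Theorems \ref{thm:two} and \ref{thm:all}}\label{sec:all}

The next proposition takes the place of \cite[Theorem 4.1]{Nguyen}. It contains
the fact, due to Julia and Ritt \cite{Julia,Ritt}, that the degrees of
commuting disintegrated polynomials have a common power. See also Zannier
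\cite{Zannier}. The idea of exploiting a non-discrete multiplicative group is
familiar from the analytic proofs of that fact \cite{Julia,Eremenko}. We
combine it with a Wronskian like the one in the proof of the Mason--Stothers
theorem.

\begin{proposition}\label{prop:degrees}
Let $f$ be disintegrated of degree $d$, let $y$ be an $f$-series, and let
$e\geq2$. If $y$ and $\sigma_ey$ are algebraically dependent over $K$, then $d$
and $e$ have a common power.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:series}, $y$ is the image under some $\sigma_j$ of an
$f$-series of degree $1$, so we may assume $\deg y=1$. After a linear
conjugation of $f$,
\[
y=t+ct^{-1}+O(t^{-2}),\qquad c\in K.
\]
Proposition \ref{prop:curve} gives $y=\pi_1(z)$ and $\sigma_ey=\pi_2(z)$. Here
$\pi_1$ is linear because $\deg y=1$. So the ring $K[y]$ is stable under
$\sigma_e$ as well as $\sigma_d$. Note that $0$ is the only element of this
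ring that is $O(t^{-1})$.

Suppose that $d$ and $e$ have no common power. Then they generate a dense
subgroup of $\mathbb R_{>0}$. So there are integers $a,b$ of the form $d^ie^j$,
with $i,j\geq0$, such that $1<a/b<1+1/d$. Put $m=a-b$, so that $0<dm<b$. The
series
\[
A=\sigma_ay=t^a+ct^{-a}+O(t^{-2a}),\qquad
B=\sigma_by=t^b+ct^{-b}+O(t^{-2b})
\]
lie in $K[y]$, and multiplying out gives
\[
W:=\frac1aB\,\theta A-\frac1bA\,\theta B=2c\,(t^m-t^{-m})+O(t^{m-b}).
\]
By the chain rule $W\in K[y]\,\theta y$. Since polynomials have
antiderivatives, $W=\theta V$ for some $V\in K[y]$. With the right constant of
integration,
\[
V=\frac{2c}{m}\,(t^m+t^{-m})+O(t^{m-b}).
\]

If $c=0$, then $V=O(t^{-1})$, so $V=0$ and $W=0$. This means that $A^b/B^a$ is
constant. Lemma \ref{lem:monomial} gives $y=t$, contrary to Corollary
\ref{cor:trans}.

If $c\neq0$, put $T=mV/(2c)=t^m+t^{-m}+O(t^{m-b})$. Both $\sigma_dT$ and
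$C_d(T)$ lie in $K[y]$, and both have the form
\[
t^{dm}+t^{-dm}+O(t^{dm-b}).
\]
As $dm<b$, they are equal. So $T$ is a $C_d$-series, and therefore lies in
$K(t)$. But $T$ is a non-constant polynomial in $y$, which again contradicts
Corollary \ref{cor:trans}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:two} and \ref{thm:all}]
Theorem \ref{thm:two} is the case $n=2$ of Theorem \ref{thm:all}. Consider a
finite family $(y_i)$ in which $y_i$ is an $f_i$-series and $f_i$ is
disintegrated. Call two members \emph{linked} if they are algebraically
dependent over $K$ and the degrees of their polynomials have a common power.
The series in (a) form such a family once the $f_i$ are replaced by iterates,
and a linked pair yields (b) by Proposition \ref{prop:curve}, applied to
iterates of equal degree. So it suffices to prove that \emph{a family with no
linked pair is algebraically independent over $K(t)$}.

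Having a common power is an equivalence relation on the degrees $\deg f_i$, and
we use induction on the number of classes. For one class, pass to iterates and
apply Proposition \ref{prop:pairs}. Otherwise, let $Y$ be the subfamily
belonging to one class and $Z$ the rest. Then $Y$ is algebraically independent
over $K(t)$, and we must show that $Z$ is algebraically independent over
$K(t,Y)$. Passing to iterates, we may assume that the polynomials of $Y$ all
have the same degree $e$. Then $\sigma_e$ maps $K(t,Y)$ into itself.

Let $z,z'\in Z$, possibly equal. There is at most one $k\geq1$ for which
$\sigma_e^kz'$ is algebraic over $K(z)$. Indeed, two such values $k<l$ would
make $z'$ and $\sigma_e^{l-k}z'$ algebraically dependent over $K$, contrary to
Proposition \ref{prop:degrees}. Passing to further iterates replaces $e$ by a
large power, so we may assume that no such $k$ exists for any $z,z'$. Then, for
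every $N\geq1$, the family
\[
Z,\ \sigma_eZ,\ \ldots,\ \sigma_e^{N-1}Z
\]
has no linked pair. It involves one class fewer, so by induction its $N|Z|$
members are algebraically independent over $K(t)$.

If $Z$ were algebraically dependent over $K(t,Y)$, then so would be each
$\sigma_e^jZ$. Counting transcendence degrees over $K(t)$ would give
\[
N|Z|\leq|Y|+N(|Z|-1),
\]
which is false for $N>|Y|$.
\end{proof}

\section{An Example}

The application to quadratic polynomials in \cite[\S5]{Nguyen} now needs no
classification of semi-conjugacies. For two series and relations over
$\mathbb C$, the following statement goes back to \cite{BB93}. See also
\cite{Pak21}.

\begin{cor}
Pairwise non-conjugate disintegrated polynomials of the same degree have local
conjugacies that are algebraically independent over $K(t)$. This applies to the
polynomials $t^2+c$ with $c\neq0,-2$.
\end{cor}

\begin{proof}
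Otherwise Propositions \ref{prop:pairs} and \ref{prop:curve} give two of the
polynomials, say $f_1$ and $f_2$, with $\psi_{f_i}=\pi_i(z)$ and
$f_i\circ\pi_i=\pi_i\circ h$. Since $\deg\psi_{f_i}=1$, both $\pi_i$ are
linear. So $f_1$ and $f_2$ are conjugate.
\end{proof}

\section{A Related Question}

Over $K=\mathbb C$, the results of \cite{MNS} cover equations $y(t^p)=F(y(t))$
in which the coefficients of $F$ are algebraic functions of $t$ and $\deg F$
may differ from $p$. Our proof of Proposition \ref{prop:degrees} uses constant
coefficients when it integrates $W$ inside $K[y]$.

\begin{question}
Can a variant of this argument prove \cite[Theorem 1.1]{MNS} without the
classification of skew-invariant curves?
\end{question}

\end{document}
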